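\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Cycle class maps and a birational Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
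\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\begin{document}

\begin{abstract}
We study which torsors under Jacobians of large genus can obstruct the
rationality of a geometrically rational threefold with split Picard group.
Only curves of gonality at most four occur. Suppose the intermediate
Jacobian is the Jacobian of one such curve. If the curve is trigonal, or the
obstruction has odd order, then the obstruction determines the threefold up
to birational equivalence over the ground field.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k\subset\bC$ which
becomes rational over $\bC$. What is its birational type over $k$?

A curve of this kind is a conic, and is determined by its Brauer class. For
surfaces the problem is governed by the theory of minimal models and links
\cite{Isk79,Isk96}.

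For threefolds, Hassett and Tschinkel \cite{HT} and Benoist and Wittenberg
\cite{BW20,BW23} found obstructions to rationality in the intermediate
Jacobian $J(X)$ and in the torsors that receive its cycle class maps. These
lead to rationality criteria for intersections of two quadrics and for other
Fano threefolds \cite{HT,BW23,KP}. For conic bundles they can fail to detect
irrationality \cite{FJSVV}. These results start from a given family of
threefolds and compute the invariant. We go in the opposite direction, and
recover the threefold from the invariant.

We call $X$ \emph{split} if the Galois group acts trivially on its geometric
Picard group. This is the case where the Picard group gives no information.
Suppose that the Jacobian $J(C)$ of a curve of genus at least two is a factor
of $J(X)$. The torsors attached to curve classes on $X$ then define a subgroup
$$\Ob(X,C)\subset H^1(k,J(C))/\langle[\Pic^1(C)]\rangle,$$
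which vanishes when $X$ is rational over $k$.

\begin{theo}\label{theo:class}
There is an integer $g_0$, independent of $k$, with the following property.
Let $X$ be a smooth projective threefold over $k$, split and geometrically
rational. Let $J(C)$ be a factor of $J(X)$ with $g(C)>g_0$ and
$\Ob(X,C)\neq0$. Then at least one of the following holds:
\begin{enumerate}
\item $X$ is birational over $k$ to a fibration in del Pezzo surfaces of
degree $d$ over a conic $T$, the curve $C$ is a cover of $T$ of degree $n$,
and $\Ob(X,C)$ has order $p$, where
$$(d,n,p)=(8,2,2),\quad(6,2,3),\quad\text{or}\quad(6,3,2).$$
\item Every minimal model program for $X$ ends with a singular conic bundle,
$\Ob(X,C)$ is killed by $4$, and $C_{\bC}$ admits a map of degree $2$ or $4$
to $\bP^1$.
\end{enumerate}
\end{theo}

Thus in large genus the obstruction vanishes for all curves of gonality at
least five, and it involves only the primes $2$ and $3$. In the two cases with
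$d=6$ it is a complete invariant:

\begin{theo}\label{theo:torelli}
Let $X$ and $X'$ be smooth projective threefolds over $k$, split and
geometrically rational, with
$$J(X)\simeq J(X')\simeq J(C),\qquad g(C)>g_0,\qquad\Ob(X,C)\neq0.$$
Assume that $C_{\bC}$ is trigonal, or that $\Ob(X,C)$ is not a $2$-group. Then
$X$ and $X'$ are birational over $k$ if and only if an automorphism of $C$
carries $\Ob(X,C)$ to $\Ob(X',C)$.
\end{theo}

The proof compares a Mori fiber space over $k$ with a chain of Sarkisov links
that joins it to $\bP^3$ over $\bar k$. Links over a point are bounded, so a
large Jacobian has to be accounted for by a pencil of rational surfaces. This
pencil descends to $k$, and the torsors can be read off from Brauer classes on
its generic member. Boundedness was used to isolate centers of large genus in
the Sarkisov program by Blanc, Lamy, and Zimmermann \cite{BLZ}. The comparison
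of torsors with Brauer classes on $C$ was suggested in \cite{HT}, following
\cite{Kuz}; for particular families see \cite{KP,JS}.

\

The results have two limitations. The constant $g_0$ is not effective, so we
learn nothing about small genus and obtain no rationality criterion valid for
all threefolds. We also have not been able to remove the second alternative in
Theorem~\ref{theo:class}, although we know no example that requires it.

\

The paper is organized as follows. Section~\ref{sect:review} recalls the
invariant. We compute it for toric del Pezzo fibrations in
Section~\ref{sect:toric}. Section~\ref{sect:bounded} treats rational Mori
fiber spaces over $\bar k$, and Section~\ref{sect:descent} returns to $k$. The
theorems are proved in Section~\ref{sect:threefolds}, which ends with examples
of unbounded genus.

\section{Review of the invariant}
\label{sect:review}

Write $\Gamma=\Gal(\bar k/k)$ and $\bar X=X_{\bar k}$. Cohomology of varieties
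over $\bar k$ means rational singular cohomology of their complex points. A
\emph{model} of $X$ is a smooth projective variety birational to $X$ over $k$.

\subsection{Torsors}
Let $X$ be a smooth projective geometrically rational threefold. Its
intermediate Jacobian $J(X)$ is a principally polarized abelian variety over
$k$ \cite{ACMV,BW20}. There is an exact sequence of $\Gamma$-modules
\cite{BS,BW23}
$$0\ra J(X)(\bar k)\ra\CH^2(\bar X)\ra N(\bar X)\ra0,$$
where $N(\bar X)=H^4(X_{\bC},\bZ)$ is the lattice dual to $\Pic(\bar X)$. The
invariant of \cite{HT} is the boundary map
$$\tau:N(\bar X)^{\Gamma}\ra H^1(k,J(X)).$$

A \emph{factor} of $J(X)$ is an abelian subvariety on which the polarization
is principal. It is a direct summand. Over $\bar k$ the decomposition into
indecomposable factors is unique \cite{CG}.

\begin{defi}
Let $C$ be a smooth projective geometrically connected curve over $k$ of genus
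at least two. Fix an identification of $J(C)$ with a factor of $J(X)$,
compatible with the polarizations. We let $\Ob(X,C)$ be the image of
$$N(\bar X)^{\Gamma}\stackrel{\tau}{\ra}H^1(k,J(X))\ra H^1(k,J(C))\ra
H^1(k,\Pic(\bar C)).$$
\end{defi}

The last group is the quotient of $H^1(k,J(C))$ by $[\Pic^1(C)]$. By the
Torelli theorem over $k$ \cite[Appendix]{Lau}, a polarized isomorphism of
Jacobians is, up to sign, induced by an isomorphism of curves. Changing the
identification of a given factor with $J(C)$ therefore moves $\Ob(X,C)$ by an
automorphism of $C$.

The next statement is implicit in \cite{HT,BW23}.

\begin{prop}\label{prop:persist}
If $\Ob(X,C)\neq0$, then for every model $Y$ of $X$ the Jacobian $J(C)$ is a
factor of $J(Y)$ with $\Ob(Y,C)=\Ob(X,C)$. In particular
$2g(C)\le b_3(\bar Y)$.
\end{prop}

\begin{proof}
By weak factorization \cite{AKMW} it suffices to consider one blowup $Y'\ra Y$.
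Blowing up points changes neither $J$ nor the image of $\tau$. If the center is
a smooth curve $Z$ then
$$J(Y')=J(Y)\times\Pic^0(Z),\qquad
\CH^2(\bar Y')=\CH^2(\bar Y)\oplus\Pic(\bar Z).$$
A factor of $J(Y)$ thus has the same obstruction on $Y$ and on $Y'$. Any other
factor $J(C)$ of $J(Y')$ is the Jacobian of a $\Gamma$-stable component of
$\bar Z$. That component is isomorphic to $C$, and the projection of $\tau$
takes values in the multiples of $[\Pic^1(C)]$. So a factor with nonzero
obstruction is never lost.
\end{proof}

\subsection{Conic bundles}
\label{subsect:conic}
Let $S$ be a smooth projective rational surface over $\bar k$ and let
$\beta\in\Br(\bar k(S))[2]$, with ramification curve $\Delta$. For each
component $E$ of $\Delta$ the residue of $\beta$ gives a connected double cover
$\tilde E$ of the normalization of $E$. These covers branch only over singular
points of $\Delta$, and at a node they branch over both branches or over
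neither \cite{AM}. When $\Delta$ is nodal we put
$$g(\beta)=\sum_{E}\bigl(g(\tilde E)-g(E)\bigr)
=\sum_E\bigl(g(E)-1+b_E/2\bigr),$$
where $g$ is the geometric genus and $b_E$ is the number of branch points. This
number does not change under blowups, so it depends only on $\beta$. Since
$\sum b_E$ is at most twice the number of nodes and
$H^0(K_S)=H^1(K_S)=0$, we have
\begin{equation}\label{eq:adjoint}
g(\beta)\le h^1(\cO_{\Delta})=h^0(K_S+\Delta).
\end{equation}

Every conic bundle over a surface, defined over $k$, has a \emph{standard}
model $\pi:Y\ra S$ over $k$ \cite{Sar,Avi}. This means that $Y$ and $S$ are
smooth and projective, $\pi$ is flat of relative Picard rank one over $k$, and
the discriminant is nodal. The base can be chosen to dominate any given
birational model. Suppose $\bar S$ is rational. Then $H^3(\bar Y)$ is the sum,
over the components of the discriminant, of the anti-invariant parts of $H^1$
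of their double covers; cf.~\cite{Bea}. Some of these covers may split over
$\bar k$, so
\begin{equation}\label{eq:prym}
\dim J(Y)=g(\beta)+\sum_{E\text{ with split cover}}g(E),
\end{equation}
where $\beta$ is the class of the generic conic over $\bar k$.

\begin{prop}\label{prop:four}
If $X$ is birational over $k$ to a conic bundle, then $\Ob(X,C)$ is killed by
$4$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:persist} we may replace $X$ with a standard model
$\pi:Y\ra S$. For $\gamma\in N(\bar Y)^{\Gamma}$, the class
$\delta=2\gamma+K_Y\cdot\pi^*\pi_*\gamma$ is invariant and killed by $\pi_*$.
It is therefore proportional to the class $\phi$ of a fiber. Since
$K_Y\cdot\phi=-2$, we get $2\delta\in\bZ\phi$. Both $\phi$ and
$K_Y\cdot\pi^*\pi_*\gamma$ lift to $\CH^2(\bar Y)^{\Gamma}$, because $\bar S$
is rational. Hence $4\tau(\gamma)=0$.
\end{proof}

\section{Toric del Pezzo fibrations}
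\label{sect:toric}

Let $T$ be a smooth conic over $k$ and let $F=k(T)$. In this section $\Sigma$
is a del Pezzo surface over $F$ of degree $d=6$, $8$, or $9$, which has Picard
rank one over $\bar k(T)$.

\subsection{Brauer pairs}
We consider the following Galois orbits of geometric divisor classes $D$ on
$\Sigma$. The orbit has $n$ elements and $|D|$ has dimension $p-1$.
$$\begin{array}{c|l|c|c|c|c}
d&\text{classes}&n&p&D^2&D\cdot D'\\ \hline
8&\text{the two rulings}&2&2&0&1\\
6&\text{the two contractions to }\bP^2&2&3&1&2\\
6&\text{the three conic fibrations}&3&2&0&1
\end{array}$$
Here $D'\neq D$ is a conjugate of $D$. There is no such orbit in degree $9$.

By the assumption on the Picard rank, the field of definition of $D$ is the
function field of a geometrically connected cover $C\ra T$ of degree $n$. The
linear system $|D|$ is a Severi--Brauer variety over $k(C)$, with class
$\alpha\in\Br(k(C))[p]$. This class is split by the function field of
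$\Sigma_{k(C)}$. We call $(C,\alpha)$ a \emph{Brauer pair} of $\Sigma$. Up to
trivial summands, the geometric Picard group of $\Sigma$, tensored with $\bQ$,
is the permutation representation on the classes in the table.

In degree $8$, the surface $\Sigma$ is the Weil restriction of the conic with
class $\alpha$. In degree $6$ we use the following results of Blunk \cite{Blu}.
Let $(K,\alpha_3)$ and $(L,\alpha_2)$ be the quadratic and cubic fields, with
their classes.
\begin{itemize}
\item These data determine $\Sigma$ up to isomorphism.
\item Both classes have trivial corestriction to $F$, and both vanish over
$KL$.
\item Over any extension of $F$, the surface has a rational point exactly when
both classes vanish, and it is then rational.
\end{itemize}

The next result is part of the birational classification of such surfaces
\cite{AB,KY,ESS}. We give the short argument.

\begin{prop}\label{prop:surfaces}
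Let $\Sigma$ and $\Sigma'$ have degree $6$. Suppose each has exactly one Brauer
pair with nonzero class, and that these two pairs are isomorphic over $F$. Then
$\Sigma$ and $\Sigma'$ are birational over $F$.
\end{prop}

\begin{proof}
Write $H,H'$ for the two contraction classes and $D_1,D_2,D_3$ for the conic
classes on $\Sigma$.

Suppose the common pair is $(K,\alpha_3)$, and let $L'$ be the cubic field of
$\Sigma'$. Then $\Sigma_{L'}$ is rational. Hence $\Sigma$ has a closed point
with residue field $L'$ whose blowup is a cubic surface. Let $e_1,e_2,e_3$ be
the exceptional curves. Contract the three disjoint lines
$$D_i+D_j-e_1-e_2-e_3$$
to obtain a sextic del Pezzo surface $\Sigma''$. These lines are orthogonal to
$H-H'$ and to the $e_i-e_j$, so the fields of $\Sigma''$ are $K$ and $L'$. Its
class over $L'$ vanishes, since $\Sigma''$ has a point of degree $3$. The kernel
of $\Br(K)\ra\Br(K(\Sigma))$ is the image of the invariant divisor classes,
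which are spanned by $H$ and $H'$. This kernel is $\langle\alpha_3\rangle$ and
is a birational invariant. So the class of $\Sigma''$ over $K$ is
$\pm\alpha_3$. As $-\alpha_3$ is the conjugate of $\alpha_3$, we get
$\Sigma''\simeq\Sigma'$.

Suppose the common pair is $(L,\alpha_2)$. Blow up a general point whose residue
field is the quadratic field $K'$ of $\Sigma'$, and contract $H-e_1-e_2$ and
$H'-e_1-e_2$. The resulting surface $\Sigma''$ has fields $K'$ and $L$. Its
class over $K'$ vanishes, since it has a point of degree $2$. The nonzero
elements of the kernel of $\Br(L)\ra\Br(L(\Sigma))$ are the conjugates of
$\alpha_2$ under the automorphisms of $L/F$. So again $\Sigma''\simeq\Sigma'$.
\end{proof}

\subsection{A model with small cohomology}

\begin{prop}\label{prop:model}
There is a smooth projective threefold $Y\ra T$ over $k$, with generic fiber
$\Sigma$, such that
$$\dim J(Y)\le\sum_i g(C_i),$$
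where $C_i$ runs over the curves of the Brauer pairs of $\Sigma$.
\end{prop}

\begin{proof}
A maximal torus of the automorphism group acts on $\Sigma$ with a dense orbit.
Choose a finite Galois extension $F'/F$, with group $G$, over which $\Sigma$
becomes a split toric surface $\Sigma_0$. Let $T'$ be the smooth projective
curve over $k$ with function field $F'$.

The action of $G$ on $\Sigma_0\times T'$ is regular outside finitely many
fibers. At a closed point of $T'$, the translates of the constant local model by
the torus form a principal homogeneous space under the cocharacter lattice. The
decomposition group acts on this space by affine transformations, so it fixes a
point with rational coordinates. After enlarging $F'$ so that it is sufficiently
ramified at the finitely many bad points, these fixed points become integral.
Gluing the corresponding local models gives a smooth projective $G$-equivariant
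family $\cS\ra T'$ with geometric fibers $\Sigma_0$.

The quotient $Y_1=\cS/G$ has generic fiber $\Sigma$, and
$$H^3(\bar Y_1)=\bigl(H^1(\bar T')\otimes H^2(\Sigma_0)\bigr)^G
\simeq\bigoplus_iH^1(\bar C_i).$$
It has cyclic quotient singularities in finitely many fibers. Its singular
curves are images of fixed curves of automorphisms of $\Sigma_0$ normalizing the
torus, so they are rational.

Let $Y\ra Y_1$ be a resolution that is functorial for smooth morphisms
\cite{Kol}. It is defined over $k$ and is toric in \'etale local coordinates. An
exceptional divisor over a point is thus a toric surface. Over a general point
of a singular curve the exceptional fiber is a chain of rational curves. One end
of the chain is marked by the proper transform of the fiber of $Y_1\ra T$, so
monodromy fixes each component. Hence all exceptional divisors are geometrically
rational. It follows that $H^3$ of the exceptional locus has no part of weight
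three, and therefore $H^3(\bar Y_1)\ra H^3(\bar Y)$ is surjective.
\end{proof}

\subsection{Computing the obstruction}
For $\alpha\in\Br(C)$ let $[\alpha]$ be its image in the exact sequence
\begin{equation}\label{eq:HS}
\Br(k)\ra\Br(C)\ra H^1(k,\Pic(\bar C)).
\end{equation}

\begin{prop}\label{prop:compute}
Let $Y\ra T$ be any smooth projective threefold with generic fiber $\Sigma$, and
let $(C,\alpha)$ be a Brauer pair.
\begin{enumerate}
\item $J(C)$ is a factor of $J(Y)$. In degree $6$ the two factors obtained in
this way are orthogonal.
\item Assume $g(C)\ge2$. If some class in $N(\bar Y)^{\Gamma}$ has degree prime
to $p$ over $T$, then $\alpha\in\Br(C)$ and $\Ob(Y,C)=\langle[\alpha]\rangle$.
Otherwise $\Ob(Y,C)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P\ra C$ be a smooth projective variety with generic fiber $|D|$. Its
Albanese and Picard varieties are both $J(C)$. The closure of the universal
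member of $|D|$ is a cycle $Z\in\CH^2(P\times Y)$. The maps
$$Z_*:\CH_0(\bar P)\ra\CH^2(\bar Y),\qquad Z^*:\CH^2(\bar Y)\ra\Pic(\bar P)$$
induce homomorphisms $u:J(C)\ra J(Y)$ and $v:J(Y)\ra J(C)$ over $k$. Their
actions on cohomology are transposes of each other.

Let $x\in\bar P$ lie over a general point $c\in\bar C$. Then
$$Z^*Z_*x=\sum_{c'}(D_c\cdot D_{c'})\,[P_{c'}],$$
where $c'$ runs over the fiber of $C\ra T$ through $c$. The table shows that
$D^2-D\cdot D'=-1$, and all fibers of $\bar C\ra\bar T$ are linearly
equivalent. Hence $vu=-1$. Thus $u$ embeds $J(C)$ as a factor, with projection
$-v$. In degree $6$, each contraction class meets each conic class once, so the
same computation shows that the two factors are orthogonal.

Put $M=\Pic(\bar P)/\Pic(\bar C)$. By functoriality, $\Ob(Y,C)$ is the image of
$$N(\bar Y)^{\Gamma}\stackrel{Z^*}{\longrightarrow}M^{\Gamma}
\stackrel{\partial}{\longrightarrow}H^1(k,\Pic(\bar C)).$$
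The degree of $Z^*\gamma$ on the generic fiber of $P\ra C$ equals the degree of
$\gamma$ over $T$. The elements of $M$ of degree zero are the vertical divisors
modulo $\Div(\bar C)$. Since $H^1(k,\Div(\bar C))=0$, the invariant ones lift to
invariant divisors, and are killed by $\partial$. So is $K_P$, which has degree
$-p$. Thus $\partial$ depends only on the degree modulo $p$. This gives the last
assertion.

If a degree prime to $p$ occurs, then $M^{\Gamma}$ contains the class of a
divisor $H$ of degree one. For $\sigma\in\Gamma$ write
$$\sigma H-H=\operatorname{div}(h_{\sigma})+a_{\sigma},\qquad
a_{\sigma}\in\Div(\bar C).$$
The coboundary of $(h_{\sigma})$ represents $\pm\alpha$ in
$H^2(\Gamma,\bar k(C)^{\times})=\Br(k(C))$. Its divisor is the coboundary of
$(-a_{\sigma})$. This says that $\alpha$ has no residues and that $\pm[\alpha]$
is the class of $(a_{\sigma})$, which is $\partial H$.
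\end{proof}

\begin{coro}\label{coro:toric}
Let $X$ be birational to a fibration over $T$ with generic fiber $\Sigma$, and
suppose $\Ob(X,C)\neq0$. Then $C$ is the curve of a Brauer pair $(C,\alpha)$,
the class $\alpha$ is unramified, and $\Ob(X,C)=\langle[\alpha]\rangle$ has
order $p$. In particular $d\neq9$.
\end{coro}

\begin{proof}
For the model of Proposition~\ref{prop:model} we have $J(Y)=\prod_iJ(C_i)$ by
Proposition~\ref{prop:compute}(1). By Proposition~\ref{prop:persist} and the
Torelli theorem, $C$ is one of the $C_i$. Now apply
Proposition~\ref{prop:compute}(2).
\end{proof}

\section{Rational Mori fiber spaces}
\label{sect:bounded}

In this section we work over $\bar k$. A collection of varieties with additional
data is \emph{bounded} if its members occur among the geometric fibers of one
family of finite type over $\bQ$. It is \emph{birationally bounded} if this
holds after replacing each member with a birational one. We use Noetherian
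induction in the usual way: a construction that can be made on geometric generic
fibers, and that spreads out, preserves boundedness. Resolution of singularities
is one example. Running the minimal model program on the generic member of a
pencil of surfaces is another.

\subsection{Links}
A \emph{Mori surface} over $\bar k(t)$ is a del Pezzo surface of Picard rank one
or a relatively minimal conic bundle over $\bP^1$. In the second case $K^2=8-r$,
where $r$ is the number of geometric degenerate fibers. Call a Mori surface
\emph{small} if $1\le K^2\le4$. We need two consequences of the classification
of links \cite[Th.~2.6]{Isk96}.
\begin{enumerate}
\item[(S1)] A Mori surface birational to a small one is small, and their
geometric Picard groups have the same splitting field.
\item[(S2)] A Mori surface birational to a small del Pezzo surface $\Sigma$ of
Picard rank one is isomorphic to $\Sigma$ or, when $K_{\Sigma}^2=4$, to the
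blowup of $\Sigma$ at a rational point.
\end{enumerate}
Indeed, the links of small surfaces are Geiser and Bertini involutions,
elementary transformations, exchanges of two conic bundle structures, and the
blowup of a rational point on a quartic surface or its inverse. For (S2) in
degree four one also needs that birational quartic del Pezzo surfaces of Picard
rank one are isomorphic \cite{ST,ESS}.

Three-dimensional Mori fiber spaces are terminal and $\bQ$-factorial. A
birational map between them is a composition of Sarkisov links \cite{Cor}. Each
link, from $W\ra S$ to $W'\ra S'$, takes place over a variety $R$ dominated by
$S$ and $S'$, which we call its base.

\begin{lemm}\label{lemm:link}
Let $W\ra S$ be a Mori fiber space with $W$ rational. Consider a link starting
at $W$ whose base $R$ has $\dim R<\dim S$.
\begin{enumerate}
\item If $R$ is a curve, the generic fiber of $W\ra R$ is a conic bundle with at
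most seven degenerate fibers.
\item If $R$ is a point, the fibration $W\ra S$ is birationally bounded.
\end{enumerate}
\end{lemm}

\begin{proof}
The variety $W$ has Picard rank two over $R$, and the link is its two-ray game.
The small modifications of $W$ in this game are terminal, and their relative nef
cones fill the relative movable cone. Both edges of this cone give $K$-negative
contractions. Hence $-K_W$ lies in its interior.

If $R$ is a curve, it follows that $-K$ is nef and big on the generic fiber.
Thus $8-r>0$.

If $R$ is a point, then $-K$ is nef and big on one of the small modifications.
Its anticanonical model $V$ is a terminal Fano threefold, isomorphic to $W$ in
codimension one. Such threefolds are bounded \cite{KMMT}. So $|-mK_V|$ embeds
$V$ with bounded degree, for an absolute constant $m$.

Suppose $S$ is a curve, and let $\Phi$ be a general fiber. Its image in $V$ is
given by a subsystem of $|-mK_{\Phi}|$, so it has degree at most $9m^2$. A pencil
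on $V$ is determined by two of its members, and so the pencil is bounded.

Suppose $S$ is a surface. A general fiber lies in the open set where $W\dra V$
is an isomorphism. It is a smooth rational curve of degree $2m$ on $V$ with
trivial normal bundle. Thus $W\ra S$ is birational to the universal family over a
component of the Hilbert scheme of such curves, which is bounded.
\end{proof}

\subsection{Pencils on the base of a conic bundle}
Let $(S,\beta)$ be as in Section~\ref{subsect:conic}. For a pencil $f$ of
irreducible rational curves on $S$, pass to a blowup on which $f$ is a morphism
and put $r(f)=\Delta\cdot f$. This is the number of degenerate fibers of the
relatively minimal conic bundle over the generic member of $f$.

\begin{lemm}\label{lemm:two}
Suppose $g(\beta)>36$ and $r(f)\le7$. Then $K_S+\Delta-6f$ is effective on every
smooth model $S$, and $f$ is the only pencil with $r\le7$.
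\end{lemm}

\begin{proof}
Effectivity is preserved by pushing forward, so we may assume that $f$ is a
morphism and $\Delta$ is nodal. Since $(K_S+\Delta)\cdot f\le5$, each general
fiber imposes at most six conditions on sections of $K_S+\Delta$. The first
assertion follows from (\ref{eq:adjoint}). Let $f'$ be another pencil, also made
into a morphism. Then
$$r(f')-2=(K_S+\Delta)\cdot f'\ge6f\cdot f'\ge6.$$
\end{proof}

\begin{lemm}\label{lemm:height}
Fix $B>0$. Consider triples $(S,\beta,f)$ where $f$ is a morphism and
$4\le r(f)\le7$, and put $c=2/r(f)$. Suppose there is a nef divisor $A$ on $S$
with
$$A\cdot f\ge1,\qquad A\cdot(K_S+c\Delta)\le B.$$
Then the conic bundles with class $\beta$, together with the pencils induced by
$f$, are birationally bounded.
\end{lemm}

\begin{proof}
Let $E$ be a component of a fiber of $f$ with $E^2=-e\le-2$. If
$E\subset\Delta$ then $E\cdot(\Delta-E)\ge2$, since $\tilde E\ra E$ has at least
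two branch points. In that case
$$(K_S+c\Delta)\cdot E\ge(1-c)(e-2)\ge0.$$
The left side is also nonnegative when $E\not\subset\Delta$. Since
$(K_S+c\Delta)\cdot f=0$, every reducible fiber contains a $(-1)$-curve on which
$K_S+c\Delta$ is nonpositive. Contract it and repeat. We arrive at a Hirzebruch
surface $\bF_e$ with ramification curve $\Delta_0$, and
$$K_{\bF_e}+c\Delta_0\equiv af,\qquad
K_S+c\Delta\equiv af+(\text{effective}).$$
Intersecting the second relation with $A$ gives $a\le B$. Intersecting the first
with the negative section gives $a\ge(1-c)e-2$. Since $c\le1/2$, there are
finitely many possibilities for $e$ and for the class of $\Delta_0$.

Thus the pairs $(\bF_e,\Delta_0)$ are bounded. The class $\beta$ comes from the
finite group $H^2(\bF_e\setminus\Delta_0,\bZ/2)$, which varies constructibly in
families. On a geometric generic fiber each such Brauer class is represented by a
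quaternion algebra \cite{dJ}. The corresponding conic bundle spreads out, which
proves the lemma.
\end{proof}

\subsection{Boundedness results}

\begin{prop}\label{prop:small}
Let $W$ be a rational threefold with a pencil $f:W\dra\bP^1$ whose generic member
is birational to a small Mori surface. The pairs $(W,f)$ are birationally
bounded.
\end{prop}

\begin{proof}
Call a Mori fiber space $W_i\ra S_i$ birational to $W$ \emph{compatible} if $f$
factors through a rational map from $S_i$. The minimal model program over $\bP^1$
produces a compatible one. Join it to $\bP^3$ by links. Consider the first link
that either has a point as its base or ends at an incompatible space. It starts at
a compatible $W_i\ra S_i$. Let $R$ be its base.

If $S_i$ is a curve then $R$ is a point, since a link over $S_i$ preserves
compatibility. Lemma~\ref{lemm:link}(2) applies.

If $S_i$ is a surface, let $\beta$ be the class of the generic conic. By (S1) we
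have $4\le r(f)\le7$. The base $R$ is not a surface, for the same reason as
before. If $R$ is a curve, then $S_i\ra R$ is a pencil $f'\neq f$, and $r(f')\le7$
by Lemma~\ref{lemm:link}(1). Apply Lemma~\ref{lemm:height} with $A=f'$ on a common
resolution. If $R$ is a point, then by Lemma~\ref{lemm:link}(2) the surface $S_i$
has a smooth model which is bounded together with its ramification curve. Apply
Lemma~\ref{lemm:height} on a blowup of this model, taking for $A$ the pullback of a
very ample divisor of bounded degree.
\end{proof}

\begin{prop}\label{prop:conic}
There is a constant $g_1\ge36$ with the following property. Let $W\ra S$ be a Mori
conic bundle with $W$ rational, whose class satisfies $g(\beta)>g_1$. Then $S$
carries a unique pencil $f$ of rational curves with $r(f)\le7$, and $r(f)$ is $2$
or $3$.
\end{prop}

\begin{proof}
Join $W$ to $\bP^3$ by links. Links over surfaces do not change $\beta$, so
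consider the first link whose base is not a surface. If the base is a point then
$g(\beta)$ is bounded by Lemma~\ref{lemm:link}(2). Otherwise
Lemma~\ref{lemm:link}(1) gives a pencil with $r(f)\le7$, and it is unique by
Lemma~\ref{lemm:two}. We have $r(f)\ge2$, because a class on $\bP^1_{\bar k(t)}$
ramified at no more than one geometric point is trivial.

It remains to bound $g(\beta)$ when $r(f)\ge4$. By Proposition~\ref{prop:small} and
(S1), the splitting field of the Picard group of the generic member has boundedly
many branch points on $\bP^1$. Choose $S$ so that $f$ is a morphism and $\Delta$ has
simple normal crossings. For horizontal $E\subset\Delta$, the function field of
$\tilde E$ embeds in this splitting field. These covers have total degree at most
$14$ over $\bP^1$, so their genera are bounded.

Suppose a fiber of $f$ contains $v\ge1$ components of $\Delta$. They form a forest,
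which meets the horizontal part of $\Delta$ in at most seven points. Their
contribution to $g(\beta)$ is
$$\sum_E(b_E/2-1)\le\tfrac12\bigl(2(v-1)+7\bigr)-v<3.$$
A leaf of the forest has at least two branch points, so one of them lies on a
horizontal component $E'$. Then $\tilde E'\ra E'$ branches there too. Hence the fiber
lies over a branch point of the splitting field, and there are boundedly many such
fibers.
\end{proof}

\section{Descent to the ground field}
\label{sect:descent}

\subsection{Bounded models}
A geometrically integral threefold of bounded degree in a projective space of
bounded dimension over $k$ has a model with bounded $b_3$, and the bound does not
depend on $k$. To see this, stratify the relevant Hilbert schemes over $\bQ$, resolve
the generic fibers, and spread out.

Proposition~\ref{prop:small} gives bounded models only over $\bar k$. To descend
them we construct a linear system that depends only on the generic fiber.

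\begin{prop}\label{prop:descent}
Let $f:W\ra T$ be a fibration over a conic, defined over $k$, with $\bar W$ a
rational threefold. Suppose its generic fiber $\Sigma$ is a del Pezzo surface of
degree at most four, of Picard rank one over $\bar k(T)$. Then $W$ has a model over
$k$ whose third Betti number is bounded by an absolute constant.
\end{prop}

\begin{proof}
Let $U\subset\Sigma$ be the complement of the geometric $(-1)$-curves. It is defined
over $k(T)$. It is of log general type, since geometrically it is an open subset of
the complement of four general lines in $\bP^2$.

By Proposition~\ref{prop:small} and (S2), the surface $\Sigma_{\bar k(T)}$ is the
generic fiber of a bounded fibration. We may therefore choose over $\bar k$, from a
bounded family:
\begin{itemize}
\item a smooth projective model $f:Y\ra\bar T$ and a horizontal simple normal
crossings divisor $D$, such that $Y\setminus D$ has generic fiber $U_{\bar k(T)}$;
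\item a reduced divisor $B$ on $\bar T$, of degree at most $b$, such that $D+Y_t$ is
reduced with simple normal crossings for $t\notin B$;
\item an integer $m$ such that $|m(K_Y+D)+bY_t|$ defines a birational map.
\end{itemize}
In particular $m$ and $b$ are bounded.

Fix an effective divisor $Q$ of degree two on $T$, defined over $k$, and put
$N=(m+1)b$. Let $V$ be the space of rational $m$-canonical forms $\omega$ on $\bar W$
that satisfy the following for every prime divisor $E$ over $\bar W$:
$$\ord_E\omega\ge
\begin{cases}
0&\text{if $E$ is horizontal, with center in $U$},\\
-m&\text{if $E$ is horizontal, with center outside $U$},\\
-N\ord_E(f^*Q)&\text{if $E$ is vertical}.
\end{cases}$$
These conditions do not refer to $Y$, so $V$ is stable under $\Gamma$. We claim that
$$H^0\bigl(Y,m(K_Y+D)+f^*(NQ-mB)\bigr)\subset V\subset
H^0\bigl(Y,m(K_Y+D)+Nf^*Q\bigr).$$
The second inclusion follows by letting $E$ run over the divisors on $Y$. For the
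first, a form in the left-hand space satisfies
$$\ord_E\omega\ge m\bigl(a(E;Y,D)+\ord_E(f^*B)\bigr)-N\ord_E(f^*Q),$$
where $a(E;Y,D)\ge-1$ is the discrepancy. The discrepancy is nonnegative when the
center of $E$ lies in $U$. It is also nonnegative when $E$ lies over a point
$t\notin B$, since $(Y,D+Y_t)$ is log canonical. When $E$ lies over $B$ we have
$\ord_E(f^*B)\ge1$. This proves the claim.

Since $\deg(NQ-mB)\ge b$, the first inclusion shows that $V$ defines a birational map.
The second bounds the dimension of $V$ and the degree of the image. As $V$ descends
to $k$, so does this map.
\end{proof}

\subsection{Split threefolds}
Let $X$ be smooth, projective, split, and geometrically rational. Run a minimal model
program for $\bar X$. At each stage $\Gamma$ acts trivially on the class group, so
every contraction and flip is defined over $k$. We obtain a Mori fiber space
$$X\dra W\ra S$$
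over $k$ that remains a Mori fiber space over $\bar k$. Each prime divisor of $\bar X$
contracted in this process is defined over $k$.

\begin{prop}\label{prop:unram}
Suppose that $S=T$ is a curve and that the generic fiber has degree $6$. Let
$(C_1,\alpha_1)$ and $(C_2,\alpha_2)$ be its Brauer pairs. Then both classes are
unramified, and
$$g(C_1)+g(C_2)\le\dim J(X).$$
\end{prop}

\begin{proof}
Let $W^{\circ}\subset\bar W$ be the union of the smooth fibers. By the Leray spectral
sequence, the weight three part of $H^3(W^{\circ})$ is
$H^1(\bar C_1)\oplus H^1(\bar C_2)$, up to a twist. After removing a subset of
codimension two, $W^{\circ}$ becomes an open subset of $\bar X$. Restriction to this
subset is injective on $H^3$, and the weight three part of its $H^3$ is a quotient of
$H^3(\bar X)$. This proves the inequality.

Let $(C,\alpha)$ be one of the pairs, with its prime $p$, and let $t\in T$ be a closed
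point. We claim that some divisor $E$ over $W$, lying over $t$, is geometrically
irreducible over the residue field of $t$ and has multiplicity prime to $p$ in the
fiber.

The geometric fibers of $W\ra T$ are irreducible. Write a geometric fiber over $t$ as
$\mu\Phi$. If $p\nmid\mu$ we take the reduced fiber. If $p\mid\mu$, the divisor
$(\mu/p)\Phi$ has degree $1/p$ on a section of $\bar W\ra\bar T$, and sections exist
\cite{GHS}. So this divisor fails to be Cartier at some point, of index $e>1$. There it
is locally linearly equivalent to $jK_W$ with $e\nmid j$ \cite[\S5]{Kaw88}. Over the
same point there is a divisor $E$ of discrepancy $1/e$ \cite{Kaw92}. The order of
$(\mu/p)\Phi$ along $E$ is congruent to $-j/e$ modulo $\bZ$. Hence the multiplicity of
$E$ in the fiber is prime to $p$. Discrepancies do not decrease in the minimal model
program and $X$ is smooth, so $E$ is a divisor on $\bar X$. It is contracted, and
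therefore defined over $k$. This proves the claim.

Let $c\in C$ lie over $t$. Extend the valuation of $E$ to $k(C)\cdot k(W)$ so that it
lies over $c$. By the claim, its ramification index over $c$ is prime to $p$. The
algebraic closure of $k(c)$ in its residue field also has degree prime to $p$ over
$k(c)$. Since $\alpha$ vanishes over $k(C)\cdot k(W)$, its residue at $c$ is zero.
\end{proof}

\section{Threefolds}
\label{sect:threefolds}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{theo:class}]
Let $X\dra W\ra S$ be any minimal model program. We take $g_0\ge g_1$, and larger than
the bounds on $b_3$ that occur below.

\

Suppose $S$ is a point. Then $W$ has an anticanonical embedding of bounded degree over
$k$ \cite{KMMT}, and hence a model with bounded $b_3$. This contradicts
Proposition~\ref{prop:persist}.

Suppose $S=T$ is a curve. The generic fiber is a del Pezzo surface of Picard rank one
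over $\bar k(T)$, so its degree is not $7$. Degrees at most $4$ are excluded by
Propositions~\ref{prop:descent} and \ref{prop:persist}. In degree $5$ the generic fiber
is rational, so $X$ has the model $T\times\bP^2$, which is also excluded. In the
remaining degrees Corollary~\ref{coro:toric} gives alternative (1).

\

Suppose $S$ is a surface, and let $\beta$ be the class of the generic conic over
$\bar k$. By Proposition~\ref{prop:four}, $\Ob(X,C)$ is killed by $4$. Let $Y\ra S'$ be
a standard model over $k$, with $S'$ dominating $S$. The preimage in $\bar W$ of an
irreducible curve in $\bar S$ is irreducible. So a component of the discriminant of
$\bar Y$ whose cover splits must be exceptional over $\bar S$. It is then rational,
because $\bar S$ has Du Val singularities \cite{MP}. By (\ref{eq:prym}),
$$g(\beta)=\dim J(Y)\ge g(C)>g_1.$$
Proposition~\ref{prop:conic} gives a pencil $f$ with $r=r(f)\in\{2,3\}$. It is unique,
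so it defines a rational map from $S$ to a conic $T$ over $k$. We may assume that $f$ is
a morphism on $S'$.

We first check that all components of fibers of $\bar Y\ra\bar T$ are rational. Let $E$
be a vertical component of the ramification curve. Each branch point of $\tilde E\ra E$
either lies on a horizontal component, or leads into a tree of vertical components.
Following branch points through that tree, one reaches a horizontal component. Distinct
branch points of $E$ lead to distinct points, so $b_E\le r\le3$. Hence $b_E=2$ and
$\tilde E$ is rational, as required. It follows that $H^3(\bar Y)$ injects into the
cohomology of the complement of any finite set of fibers.

Next we describe the generic fiber of $\bar Y\ra\bar T$. Contracting components of its
split degenerate fibers gives a relatively minimal conic bundle with $K^2=8-r$. The
centers of these contractions correspond to rational curves. By \cite{Isk79} there are
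two cases.
\begin{itemize}
\item If $r=3$, this surface is the blowup of $\bP^2$ in a subscheme of degree four.
That subscheme has no rational point, since the exceptional curve over such a point would
split $\beta$.
\item If $r=2$, it is the blowup of a quadric in a subscheme of degree two. The blowup of
the quadric in a general rational point is the blowup of $\bP^2$ in another subscheme of
degree two.
\end{itemize}
Consequently $\bar Y$ is dominated by a sequence of blowups $Z\ra\bP^1\times\bP^2$ with
smooth centers, each horizontal center being rational or of degree $2$ or $4$ over
$\bP^1$. Now $J(\bar C)$ is a factor of $J(\bar Y)$, hence of $J(Z)$, so it is the
Jacobian of one of the centers. The cohomology contributed by a center contained in a
fiber vanishes on the complement of that fiber. By the previous paragraph our center is
horizontal. The Torelli theorem shows that $\bar C$ has a map of degree $2$ or $4$ to
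$\bP^1$.

\

To finish, we show that alternative (1) holds if $W$ is a smooth conic bundle. In that
case $S$ is smooth, the discriminant $\Delta$ is nodal, and its cover branches at every
node \cite{Mor,Bea}. The exceptional curve over such a node is again ramified, and the
new nodes are again branch points. So for any sequence of blowups
$\varpi:S''\ra\bar S$, with ramification curve $\Delta''$, we have
$$K_{S''}+\Delta''\ge\varpi^*(K_S+\Delta).$$
Choose $\varpi$ to resolve $f$. Together with Lemma~\ref{lemm:two} this gives, on $S$,
$$6f^2\le(K_S+\Delta)\cdot f\le r-2\le1.$$
Thus $f^2=0$ and $f$ is a morphism on $S$.

The generic fiber of $W\ra T$ is therefore a conic bundle with $K^2=5$ or $6$, relatively
minimal over $\bar k(T)$. It contracts over $k(T)$ to a del Pezzo surface of degree $9$
or $8$ respectively \cite{Isk79}, which has Picard rank one over $\bar k(T)$.
Corollary~\ref{coro:toric} applies.
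\end{proof}

\subsection{Recovering the threefold}

\begin{proof}[Proof of Theorem~\ref{theo:torelli}]
The condition is necessary by Proposition~\ref{prop:persist}. For the converse we may
assume $\Ob(X,C)=\Ob(X',C)$.

A trigonal curve of genus greater than six has no map of degree $2$ or $4$ to $\bP^1$.
By our hypothesis and the proof of Theorem~\ref{theo:class}, the minimal model programs
for $X$ and $X'$ therefore end with sextic del Pezzo fibrations. Their generic fibers
$\Sigma$ and $\Sigma'$ have Brauer pairs $(C,\alpha)$ and $(C,\alpha')$ of the same type
$(n,p)$, with $\langle[\alpha]\rangle=\langle[\alpha']\rangle$. The pencil of degree $n$
on $\bar C$ is unique, so the two fibrations have the same base $T$.

We use the following observation twice. Consider a Brauer pair in degree $6$, where $n$
and $p$ are coprime. Suppose a $p$-torsion class on its curve comes from $\Br(k)$ and has
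trivial corestriction to $k(T)$. Then it is killed by $n$ as well as by $p$, and so it is
zero.

By (\ref{eq:HS}), one of the classes $\alpha\pm\alpha'$ comes from $\Br(k)$. The
observation gives $\alpha'=\pm\alpha$. For $p=3$ the class $-\alpha$ is the conjugate of
$\alpha$, so in both cases the pairs $(C,\alpha)$ and $(C,\alpha')$ are isomorphic over
$T$.

Since $\dim J(X)=g(C)$, Proposition~\ref{prop:unram} shows that the other Brauer pair of
$\Sigma$ consists of a conic and an unramified class. That class comes from $\Br(k)$, so
it vanishes by the observation. The same holds for $\Sigma'$. By
Proposition~\ref{prop:surfaces}, $\Sigma$ and $\Sigma'$ are birational over $k(T)$. Hence
$X$ and $X'$ are birational over $k$.
\end{proof}

\begin{rema}
In the case $(d,n,p)=(8,2,2)$ the threefold is again determined by $(C,\alpha)$. Here $n$
and $p$ are not coprime, and the cycle class maps recover $\alpha$ only modulo $\Br(k)$.
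So among these threefolds the obstruction is a complete invariant when $\Br(k)=0$. The
ambiguity does occur. For the real threefolds $x^2+y^2+z^2=q(t)$ studied in \cite{CTP,BP},
the class $\alpha$ is that of the quaternions.
\end{rema}

\subsection{Examples}
We show that Theorem~\ref{theo:torelli} applies in arbitrarily large genus.

\begin{exam}
Let $k=\bR$ and $m\ge2$. Let $H_1(s)$ and $H_2(s)$ be general real $3\times3$ matrices of
polynomials of degree $2m$ with $H_i(-s)={}^tH_i(s)$. The threefold
$$V=\{{}^txH_1(s)y={}^txH_2(s)y=0\}\subset\bP^2\times\bP^2\times\bP^1$$
is smooth. The involution $(x,y,s)\mapsto(y,x,-s)$ has eight fixed points on $V$. They are
the base points of the two pencils of conics over $s=0$ and $s=\infty$. We impose two open
conditions: these eight points are real, and the Hermitian matrix $H_1(\sqrt{-1})$ is
definite.

Let $X$ be the blowup of the quotient at its eight singular points. It is smooth, and it is
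split by the Lefschetz theorem for $V$. The function $t=s^2$ makes it a fibration in sextic
del Pezzo surfaces, so it is geometrically rational. The quadratic Brauer pair is the
$s$-line with the trivial class. The cubic pair is $(C,\alpha)$, where
$$C=\{\det(\lambda H_1+\mu H_2)=0\}\subset\bP^1\times\bP^1$$
is a smooth trigonal curve of bidegree $(3,3m)$ and genus $6m-2$. All components of the
geometric fibers are rational, so $J(X)=J(C)$.

The fiber over $t=-1$ has no real points, so $\alpha\neq0$. Since $X$ is split, the class of
a complex section is Galois invariant. Proposition~\ref{prop:compute} gives
$\Ob(X,C)=\langle[\alpha]\rangle$, and this group is nonzero by the observation in the proof
of Theorem~\ref{theo:torelli}. Thus for large $m$, every split geometrically rational real
threefold with the same intermediate Jacobian and the same obstruction is birational to $X$
over $\bR$.
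\end{exam}

\end{document}
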